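\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[Multiplier theorems via entropy dissipation]{Multiplier theorems via entropy dissipation:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ba\~nuelos, Baudoin, Chen and Sire bounded a class of spectral multipliers of diffusion operators on $L^p$ by a constant times $p^*-1$. We find all the multipliers for which such a bound holds. They are the functions $\Phi$ for which the Ces\`aro means of the sequence $x^n|\Phi^{(n)}(x)|/n!$ are bounded uniformly in $x>0$. More generally, we characterize every polynomial rate of growth in $p^*$. The results apply to Schr\"odinger operators and to all symmetric contraction semigroups.
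\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Multiplier theorems whose constants do not depend on the underlying space go back to Stein \cite{St}. He treated the multipliers of Laplace transform type, $\Phi(x)=x\int_0^\infty m(t)e^{-tx}dt$ with $m$ bounded. Cowling \cite{Co} obtained a holomorphic calculus for all symmetric contraction semigroups. Carbonaro and Dragi\v cevi\'c \cite{CD} found the optimal sector for each $p$, under a boundary condition of order greater than $3/2$, which Haase and Pannasch \cite{HP} lowered to any order greater than $1$. Put $p^*=\max\{p,p/(p-1)\}$. The constant in the multiplier theorem of \cite{CD} has order $(p^*)^{9/4}\log p^*$, while for Stein's class the same paper gives the bound $120(p^*-1)\|m\|_\infty$. Optimal orders in $p$ were recently found for maximal regularity \cite{EGH} and for Littlewood--Paley functions \cite{LLL}.

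Linear growth in $p^*$ is what one expects from martingale transforms. With that tool, Ba\~nuelos, Baudoin, Chen and Sire \cite[Theorem 1.1]{BBCS} proved that if $\Delta$ is a symmetric, locally subelliptic, non-explosive diffusion operator and
\begin{equation}\label{old}
\Phi(x)=\int_0^\infty\Big(1-\frac m{\sqrt{m^2+x}}\Big)d\alpha(m)
\end{equation}
for a finite measure $\alpha$, then
\begin{equation}\label{lin}
\|\Phi(-\Delta)f\|_p\le C(p^*-1)\|f\|_p,\qquad 1<p<\infty,
\end{equation}
with $C=2\|\alpha\|$. They obtained $C=6\|\alpha\|$ for Schr\"odinger operators $\Delta+V$ with $V\le0$. Our aim is to replace \eqref{old} by a condition which is both necessary and sufficient for \eqref{lin}.

Let $\G$ be the class of non-negative self-adjoint operators $A$, on arbitrary $\sigma$-finite measure spaces $(M,\mu)$, such that $P_t=e^{-tA}$ is a contraction on every $L^p$, $1\le p\le\infty$. It contains the operators $-\Delta-V$ above. Throughout, $\Phi$ is a bounded continuous complex function on $(0,\infty)$, and $\Phi(A)$ is taken to vanish on $\ker A$. Another choice of $\Phi(0)$ only adds $\Phi(0)\Pi$, where the projection $\Pi=\lim_{t\to\infty}P_t$ is a contraction on $L^p$. Set
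\[
U_p(\Phi)=\sup_{A\in\G}\|\Phi(A)\|_{p\to p},\qquad
\M_N(\Phi)=\sup_{x>0}\sum_{n=0}^N\frac{x^n|\Phi^{(n)}(x)|}{n!}\quad(N=1,2,\dots),
\]
with $\M_N(\Phi)=\infty$ if $\Phi$ is not smooth.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $\Phi$,
\[
\frac1C\,\sup_{N\ge1}\frac{\M_N(\Phi)}N\le\sup_{1<p<\infty}\frac{U_p(\Phi)}{p^*-1}\le C\sup_{N\ge1}\frac{\M_N(\Phi)}N .
\]
The first inequality remains true if $\G$ is replaced by the family of operators $A_\lambda=-\lambda(\partial_y^2+2\partial_y)$, $\lambda>0$, on $(\R,e^{2y}dy)$.
\end{theorem}

The operators $-A_\lambda$ satisfy the assumptions of \cite{BBCS}. Thus \eqref{lin} holds, with one constant for all the diffusion operators considered there, if and only if $\M_N(\Phi)=O(N)$. For comparison, let $\mathcal L\nu(x)=\int e^{-tx}d\nu(t)$, where $\nu$ is a finite complex measure on $[0,\infty)$. Since the Poisson weights sum to one,
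\begin{equation}\label{bern}
\M_N(\mathcal L\nu)\le\|\nu\|,\qquad\text{and clearly}\qquad U_p(\mathcal L\nu)\le2\|\nu\|.
\end{equation}
The functions \eqref{old} are of this form by Bernstein's theorem, so for them $\M_N$ is even bounded. Here are some consequences of Theorem \ref{main}.

\begin{cor}\label{cor}
The following hold with absolute constants.
\begin{enumerate}
\item If $|\Phi^{(n)}(x)|\le n!\,x^{-n}$ for all $n\ge0$ and $x>0$, then $U_p(\Phi)\le C(p^*-1)$. This covers Stein's class with $\|m\|_\infty\le1$, and all holomorphic functions bounded by $1$ in the right half-plane.
\item If $\Phi$ is holomorphic in the right half-plane, then
\[
U_p(\Phi)\le C(p^*-1)\sup_{\Re z>0}\Big(\frac{\Re z}{|z|}\Big)^{3/2}|\Phi(z)|.
\]
The exponent $3/2$ cannot be increased.
\item For real $s$ with $|s|\ge1$, one has $\sup_pU_p(x^{is})/(p^*-1)\asymp|s|^{-3/2}e^{\pi|s|/2}$.
\end{enumerate}
\end{cor}

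In (3), the bound for Stein's class gives only $|s|^{-1/2}e^{\pi|s|/2}$, as do the estimates for imaginary powers in \cite{CD} when $p\to\infty$.

Other rates of growth can be characterized as well. Fix $\beta\ge1$. A \emph{growth function} is a non-decreasing function $\omega:[1,\infty)\to(0,\infty)$ such that $\omega(y)/y^\beta$ is non-increasing. Define
\[
K_N(\Phi)=\inf_\nu\Big\{\|\nu\|+N\max_{1\le n\le N}\frac{\M_n(\Phi-\mathcal L\nu)}n\Big\},
\]
the infimum being over finite complex measures on $[0,\infty)$.

\begin{theorem}\label{gen}
Let $\omega$ be a growth function. The following hold with constants depending only on $\beta$.
\begin{enumerate}
\item If $\omega(y)/y$ is non-decreasing, then
\[
\sup_{1<p<\infty}\frac{U_p(\Phi)}{\omega(p^*)}\asymp\sup_{N\ge1}\frac{\M_N(\Phi)}{\omega(N)}.
\]
\item With no further assumption on $\omega$,
\[
\sup_{1<p<\infty}\frac{U_p(\Phi)}{\omega(p^*)}\asymp\sup_{N\ge1}\frac{K_N(\Phi)}{\omega(N)}.
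\]
\end{enumerate}
\end{theorem}

In particular, for every $\gamma\ge0$ we know exactly when $U_p(\Phi)=O((p^*)^\gamma)$. We do not find the best numerical constants, nor do we describe the multipliers for one fixed $p$. The necessity in (2), unlike that in (1), is tested on processes which have jumps.

To prove sufficiency we measure the smoothness in time of $\ang{P_t\one_{E_1},\one_{E_2}}$. We split this function according to the number $\ell$ of levels by which the logarithm of the density drops along the process. Lemma \ref{complex} shows that the corresponding piece varies on the time scale $t/\sqrt\ell$, and the dissipation of entropy controls the mean of $\ell$.

Several ideas come from earlier work. The heat flow argument in complex time follows the method of \cite{CD}, and its conclusion is an analogue, without a metric, of the complex-time Davies--Gaffney estimates of \cite{CS}. The backward martingales are those of Rota and Stein \cite{St}. Entropy drops over dyadic time intervals, for data shifted by a positive constant, are used in \cite{LLL} to control the first two time derivatives of the semigroup. Operators with drift are a known source of necessary conditions, see \cite{HMM}. Sums like $\M_N$ belong to the real inversion theory of the Laplace transform \cite{Wi}.

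\section{Preliminaries, Entropy estimates}

\subsection{Setting}

We fix the integer $r=\lceil2\beta\rceil+2$. Implicit constants depend only on $\beta$. We write $\ang{f,g}=\int fg\,d\mu$ and $p'=p/(p-1)$. By a \emph{finite chain} we mean an operator $A$ on a finite probability space such that
\begin{equation}\label{form}
\ang{Af,g}=\frac12\sum_{x,y}c(x,y)(f(x)-f(y))(g(x)-g(y)),\qquad c(x,y)=c(y,x)\ge0.
\end{equation}
The next reduction is of a standard kind; compare \cite{Ha}.

\begin{lemma}\label{red}
Let $1<p<\infty$ and let $\Psi$ be bounded and continuous on $[0,\infty)$. In this lemma $\Psi(A)$ acts on $\ker A$ by $\Psi(0)$. A bound for $\|\Psi(A)\|_{p\to p}$ valid for all finite chains is valid for all $A\in\G$.
\end{lemma}

\begin{proof}
Such a bound is preserved under strong limits in $L^2$. As $\delta\to0$, $\Psi((I-P_\delta)/\delta)$ tends strongly to $\Psi(A)$. Let $E_\pi$ be the averaging operator of a finite family $\pi$ of disjoint sets of finite positive measure. Then $E_\pi P_\delta E_\pi\to P_\delta$ strongly along the net of these families, so $\Psi((I-E_\pi P_\delta E_\pi)/\delta)E_\pi$ tends strongly to $\Psi((I-P_\delta)/\delta)$. We may therefore assume that $M$ is finite and $A=(I-Q)/\delta$, where $Q$ is self-adjoint and $\sum_y|Q(x,y)|\le1$.

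By continuity we may also assume that $Q(x,y)=|Q(x,y)|\sigma(x,y)$, where $\sigma(x,y)=\overline{\sigma(y,x)}$ lies in a finite group $\Gamma$ of roots of unity containing $-1$. On $M\times\Gamma$, let $\tilde Q$ move $(x,\zeta)$ to $(y,\zeta\sigma(x,y))$ with probability $|Q(x,y)|$, and share the remaining probability equally between $(x,\zeta)$ and $(x,-\zeta)$. Then $(I-\tilde Q)/\delta$ is a finite chain for the normalized product measure. The map $f(x)\mapsto\zeta f(x)$ is a multiple of an $L^p$ isometry and intertwines $Q$ with $\tilde Q$.
\end{proof}

In the rest of this section $A$ is a finite chain.

\subsection{An inequality in complex time}

\begin{lemma}\label{complex}
Let $t>0$, $|\theta|<\pi/2$ and $a=\cos\theta$. For all $f,g$,
\[
|\ang{P_{te^{i\theta}}f,g}|\le\ang{P_t|f|,|g|}^{a}\,\big(\|f\|_2\|g\|_2\big)^{1-a}.
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$ and $0\le s\le t$ put
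\[
u_s=P_{se^{i\theta}}f,\qquad h_s=P_s(|f|+\varepsilon),\qquad k_s=P_{t-s}(|g|+\varepsilon).
\]
Let $w=(k/h)^a$, $B=|u|^2w$ and $I(s)=\int B\,d\mu$. Then
\[
-I'(s)=2\Re\big(e^{i\theta}\ang{Au,\bar uw}\big)-a\ang{Ah,B/h}-a\ang{Ak,B/k}.
\]
Expand this by \eqref{form}. For a pair $x,y$, join the values of $(u,h,k)$ at $x$ and at $y$ by a segment parametrized affinely by $[0,1]$, and denote the derivative along it by a dot. The pair contributes $c(x,y)/2$ times the integral over the segment of
\[
\Theta=2\Re\big(e^{i\theta}\dot u\,(\bar uw)^{\cdot}\big)-a\dot h\,(B/h)^{\cdot}-a\dot k\,(B/k)^{\cdot}.
\]
Where $u=0$ we have $\Theta=2aw|\dot u|^2$. Elsewhere write $\dot u/u=X_1+iX_2$, $S=\dot k/k+\dot h/h$ and $D=\dot k/k-\dot h/h$. Then $\dot w/w=aD$ and $\dot B/B=2X_1+aD$, so
\begin{align*}
\frac{\Theta}{2aB}&=X_1^2+X_2^2+D(aX_1-X_2\sin\theta)-\frac S2(2X_1+aD)+\frac{S^2+D^2}4\\
&=\Big(X_1+\frac{aD-S}2\Big)^2+\Big(X_2-\frac{D\sin\theta}2\Big)^2 .
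\end{align*}
Hence $I(t)\le I(0)$. By the Cauchy--Schwarz and H\"older inequalities,
\begin{align*}
|\ang{u_t,g}|^2\le I(t)\int|g|^2\Big(\frac{h_t}{k_t}\Big)^ad\mu
&\le\int h_0^{2-a}k_0^a\,d\mu\int k_t^{2-a}h_t^a\,d\mu\\
&\le\ang{h_0,k_0}^a\ang{h_t,k_t}^a\big(\|h_0\|_2\|k_t\|_2\big)^{2-2a}.
\end{align*}
Both pairings on the right tend to $\ang{P_t|f|,|g|}$ as $\varepsilon\to0$.
\end{proof}

\subsection{Martingale inequalities}\label{mart}

Fix sets $E_1,E_2$ with $0<\mu(E_1)\le\mu(E_2)$, and put
\[
\eta=\frac{\mu(E_1)}{\mu(E_2)},\qquad d=1+\log\frac1\eta,\qquad h_t=\eta+P_t\one_{E_1},\qquad v_t=P_t\one_{E_2}.
\]
Thus $\eta\le h_t\le2$ and $0\le v_t\le1$. Let $(X_t)$ be the stationary chain, with law $\mathbb P$. By reversibility, $Z_t=h_t(X_t)$ and $W_t=v_t(X_t)$ are backward martingales for the $\sigma$-fields $\sigma(X_s,\,s\ge t)$. Let $\psi(x,y)=x\log(x/y)-x+y$, and recall that $\psi(x,y)\ge(\sqrt x-\sqrt y)^2$. Define
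\[
\B(t)=21\,\E\,\psi(Z_t,\eta)+2\,\E(Z_tW_t^2).
\]
Since $\psi(1+\eta,\eta)\le2d$ and $\E(Z_0W_0^2)\le2\mu(E_1)$,
\begin{equation}\label{B0}
\B\ge0,\qquad\B(0)\le46\,d\,\mu(E_1).
\end{equation}

\begin{lemma}\label{drop}
For $s\le t$,
\[
\E\,\psi(Z_s,Z_t)+\E\big(Z_t(W_s-W_t)^2\big)\le\B(s)-\B(t).
\]
\end{lemma}

\begin{proof}
The martingale property gives $\E\psi(Z_s,Z_t)=\E\psi(Z_s,\eta)-\E\psi(Z_t,\eta)$ and
\[
\E\big(Z_t(W_s-W_t)^2\big)=\E(Z_sW_s^2-Z_tW_t^2)-\E\big((Z_s-Z_t)(W_s^2-W_t^2)\big).
\]
With $\delta=|\sqrt{Z_s}-\sqrt{Z_t}|$ we have
\[
|Z_s-Z_t|\,|W_s^2-W_t^2|\le2\delta^2+4\delta\sqrt{Z_t}\,|W_s-W_t|\le10\delta^2+\tfrac12Z_t(W_s-W_t)^2.
\]
Absorb the last term and use $\delta^2\le\psi(Z_s,Z_t)$.
\end{proof}

Let $\D=\{1,2,4,\dots\}$.

\begin{lemma}\label{scale}
Let $T>0$, $S=8T$ and $D=\B(T)-\B(S)$.
\begin{enumerate}
\item For $s,s'\in[T,S]$, $\ \|\sqrt{h_s}-\sqrt{h_{s'}}\|_2^2+\int h_S(v_s-v_{s'})^2d\mu\lesssim D$.
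\item There are numbers $c_\ell=c_\ell(T)\ge e^{-\ell}D$, $\ell\in\D$, with $\sum_\ell\ell c_\ell\lesssim D$, such that
\[
\E\big(Z_s;\ Z_s>e^{4\ell}h_S(X_{s'})\big)\le c_\ell\qquad\text{for all }T\le s\le s'\le S.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to take $s'=S$. Put $P=P_{S-s}$. As $0\le P\le I$ on $L^2$, for real $f,g$ we have
\begin{align*}
\E(f(X_s)-g(X_S))^2&=\ang{(I-P)f,f}+\ang{(I-P)g,g}+\ang{P(f-g),f-g}\\
&\ge\tfrac12\|f-g\|_2^2.
\end{align*}
Apply this to $(\sqrt{h_s},\sqrt{h_S})$ and to $(v_s\sqrt{h_s},v_S\sqrt{h_S})$. By Lemma \ref{drop} the left side is at most $2D$ in both cases. To conclude, note that
\[
\sqrt{h_S}\,|v_s-v_S|\le|v_s\sqrt{h_s}-v_S\sqrt{h_S}|+|\sqrt{h_s}-\sqrt{h_S}|.
\]

(2) Let $\Q=Z_0\mathbb P$. Under this finite measure $X$ is a Markov chain with the same transitions, and $\Q=Z_t\mathbb P$ on $\sigma(X_u,\,u\ge t)$. Put $m=(s'+S)/2$. Given the path up to time $s'$, the conditional mean of $Z_m$ is $P_{m-s'}h_m(X_{s'})=h_S(X_{s'})$. So $Z_m\le2h_S(X_{s'})$ with conditional probability at least $1/2$. Therefore
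\begin{align*}
\Q\big(Z_s>e^{4\ell}h_S(X_{s'})\big)&\le2\Q(Z_s>e^{3\ell}Z_m)\\
&\le2\Q(Z_s>e^\ell Z_T)+2\Q(Z_T>e^\ell Z_S)+2\Q(Z_S>e^\ell Z_m).
\end{align*}
For $T\le t\le t'\le S$, Lemma \ref{drop} gives
\[
\Q(Z_{t'}>e^\ell Z_t)=\E(Z_t;\,Z_{t'}>e^\ell Z_t)\le(e^{\ell/2}-1)^{-2}D.
\]
We may thus take $c_\ell=2\Q(Z_T>e^\ell Z_S)+4(e^{\ell/2}-1)^{-2}D$. Since $x\log(x/y)\le e\,\psi(x,y)$ for $x\ge ey$,
\[
\sum_{\ell\in\D}\ell\,\Q(Z_T>e^\ell Z_S)\le2\,\E\Big(Z_T\log\frac{Z_T}{Z_S};\ Z_T>eZ_S\Big)\le2eD.\qedhere
\]
\end{proof}

\subsection{Regularity in time}

Let $F(t)=\ang{P_t\one_{E_1},\one_{E_2}}$ and $\delta_\tau F(t)=F(t)-F(t+\tau)$.

\begin{prop}\label{reg}
For $3T\le t\le6T$ and $0<\tau\le T/r$,
\[
|\delta_\tau^{r+2}F(t)|\lesssim\sum_{\ell\in\D,\ \ell\le d}c_\ell(T)\min\Big(1,\frac{\tau\sqrt\ell}T\Big)^r .
\]
\end{prop}

\begin{proof}
Keep the notation of Lemma \ref{scale}. Put $f=h_T-h_{T+\tau}$, $g=v_T-v_{T+\tau}$ and $w=\max(h_T,h_{T+\tau})$. Then $|f|\le w$, $|g|\le1$ and
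\[
G(z):=\ang{P_zf,g}=\delta_\tau^2F(2T+z).
\]
For $i,j\in\mathbb Z$ let $f_i=f\one_{\{e^i\le w<e^{i+1}\}}$ and $g_j=g\one_{\{e^j\le h_S<e^{j+1}\}}$. As $f^2/w\le4(\sqrt{h_T}-\sqrt{h_{T+\tau}})^2$, Lemma \ref{scale}(1) gives $\sum e^{-i}\|f_i\|_2^2\lesssim D$ and $\sum e^j\|g_j\|_2^2\lesssim D$. By the Cauchy--Schwarz inequality on each diagonal,
\begin{equation}\label{diag}
\sum_{i-j\le n}\|f_i\|_2\|g_j\|_2\lesssim e^{n/2}D.
\end{equation}
Write $G=G_0+\sum_{\ell\in\D}G_\ell$, where $G_0$ is the sum of $\ang{P_zf_i,g_j}$ over $i-j\le4$, and $G_\ell$ is the sum over $4\ell<i-j\le8\ell$. By \eqref{diag}, $|G_0|\lesssim D\lesssim c_1$ in the right half-plane.

Only pairs of points $x,y$ with $w(x)>e^{4\ell}h_S(y)$ enter $G_\ell$. Since $w(x)/h_S(y)\le2/\eta$, we have $G_\ell=0$ for $\ell>d$. For $|z|\le6T$, stationarity and Lemma \ref{scale}(2), used with $s=T$ and $s=T+\tau$, give
\[
\sum_{4\ell<i-j\le8\ell}\ang{P_{|z|}|f_i|,|g_j|}\le\E\big(w(X_0);\ w(X_0)>e^{4\ell}h_S(X_{|z|})\big)\le2c_\ell.
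\]
If moreover $a=\cos\arg z>0$, then Lemma \ref{complex}, H\"older's inequality for sums and \eqref{diag} yield
\[
|G_\ell(z)|\lesssim c_\ell^a\,(e^{4\ell}D)^{1-a}\le c_\ell\,e^{5\ell(1-a)}.
\]
On a disc of radius $T/(2\sqrt\ell)$ centred in $[T,5T]$ we have $1-a\le\sin^2\arg z\le1/(4\ell)$. By Cauchy's estimates, $|G_\ell|\lesssim c_\ell$ and $|G_\ell^{(r)}|\lesssim c_\ell(\sqrt\ell/T)^r$ on $[T,5T]$. The function $G_0$ obeys the same bounds as $G_1$. Now apply $\delta_\tau^r$ to each term at the point $t-2T\in[T,4T]$.
\end{proof}

\section{Multiplier theorems}

We write $b_n(\lambda)=(-\lambda)^n\Phi^{(n)}(\lambda)/n!$. Note that $\M_N$ is invariant under dilations of the variable, and that $\M_N(\Phi(\cdot+\varepsilon))\le\M_N(\Phi)$ for $\varepsilon>0$. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-1/2,1/2]$.

\subsection{Representation of the multiplier}

\begin{lemma}\label{kernel}
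Let $\omega$ be a growth function and assume that $\M_N(\Phi)\le\omega(N)$ for all $N$. For every $\tau>0$ there is a continuous function $k_\tau$ on $[0,\infty)$ such that, for $x>0$ and $T\ge\tau$,
\[
\frac{\Phi(x)}{(1+\tau x)^r}=\int_0^\infty k_\tau(t)e^{-tx}dt,\qquad\int_0^\infty|k_\tau(t)|e^{-t/T}dt\lesssim\omega\Big(\frac{T^2}{\tau^2}\Big).
\]
\end{lemma}

\begin{proof}
Since $|b_n(\lambda)|\le\omega(1)(1+n)^\beta$, the function $\Phi$ is real analytic, and the series $\sum b_n(\lambda)(1-x/\lambda)^n$ extends it to the disc $|x-\lambda|<\lambda$. These discs exhaust the right half-plane.

If $m$ is the Fourier transform of $k\in L^1(\R)$, put $\|m\|_W=\|k\|_1$. This algebra norm dominates $\|m\|_\infty$ and is invariant under dilations and under multiplication by characters. If $m$ is smooth and supported in $[-B,B]$, then $\|m\|_W\lesssim\|m\|_\infty+B\|m'\|_\infty$. We claim that
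\begin{equation}\label{wiener}
\big\|\chi(\xi/B)\,\Phi((1+i\xi)/T)\big\|_W\lesssim\omega(B^2),\qquad B\ge1,\ T>0.
\end{equation}
We may take $T=1$. Let $\lambda=4B^2$, $q=1-(1+i\xi)/\lambda$ and $m_n=q^ne^{in\xi/\lambda}$. For $|\xi|\le B$ we have $|q|^2\le1-1/\lambda$ and $|1-1/q|\le1/B$. Also $m_n'=\frac{in}\lambda(1-1/q)m_n$. Hence
\[
\|\chi(\xi/B)q^n\|_W=\|\chi(\xi/B)m_n\|_W\lesssim(1+n/\lambda)e^{-n/(2\lambda)}\lesssim e^{-n/(4\lambda)}.
\]
Grouping the indices with $(j-1)\lambda\le n<j\lambda$, we get
\[
\sum_n|b_n(\lambda)|e^{-n/(4\lambda)}\lesssim\sum_{j\ge1}e^{-j/4}\omega(j\lambda)\lesssim\omega(B^2),
\]
which proves \eqref{wiener}.

In particular $|\Phi(x)|\lesssim\omega(1)(|x|/\Re x)^{2\beta}$. So $\Psi(x)=\Phi(x)(1+\tau x)^{-r}$ is $O(|x|^{-2})$ on each half-plane $\Re x\ge s>0$. The inversion integral $k_\tau(t)=\frac1{2\pi i}\int_{\Re x=s}\Psi(x)e^{tx}dx$ is therefore independent of $s$, vanishes for $t<0$, and has Laplace transform $\Psi$. With $B=T/\tau$,
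\[
\int_0^\infty|k_\tau(t)|e^{-t/T}dt=\Big\|\Phi\Big(\frac{1+i\xi}T\Big)\Big(1+\frac{1+i\xi}B\Big)^{-r}\Big\|_W.
\]
Use the partition of unity $\chi_0=\chi(2\xi/B)$, $\chi_j=\chi(2^{1-j}\xi/B)-\chi(2^{2-j}\xi/B)$ for $j\ge1$. We have $\chi(2^{-j}\xi/B)=1$ on the support of $\chi_j$, and $\|\chi_j\,(1+(1+i\xi)/B)^{-r}\|_W\lesssim2^{-jr}$. By \eqref{wiener}, the displayed norm is $\lesssim\sum_j2^{-jr}\omega(4^jB^2)\lesssim\omega(B^2)$.
\end{proof}

\subsection{Boundedness in $L^p$}

\begin{theorem}\label{upper}
Let $\omega$ be a growth function such that $\omega(y)/y$ is non-decreasing. If $\M_N(\Phi)\le\omega(N)$ for all $N$, then $U_p(\Phi)\lesssim\omega(p^*)$ for all $1<p<\infty$.
\end{theorem}

\begin{proof}
Let first $A$ be a finite chain, with the notation of Section \ref{mart}. We show that
\begin{equation}\label{sets}
|\ang{\Phi(A)\one_{E_1},\one_{E_2}}|\lesssim\omega(d)\,\mu(E_1).
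\end{equation}
The integral
\[
\int_0^\infty(1-e^{-\tau x})^{r+2}e^{-6r\tau x}(1+\tau x)^{-r}\frac{d\tau}\tau
\]
equals a constant $\gamma_r\in(0,\infty)$ for $x>0$, and vanishes for $x=0$. Applying this and Lemma \ref{kernel} to each eigenvalue of $A$, we obtain
\[
\gamma_r\ang{\Phi(A)\one_{E_1},\one_{E_2}}=\int_0^\infty\!\int_{6r\tau}^\infty k_\tau(t-6r\tau)\,\delta_\tau^{r+2}F(t)\,dt\,\frac{d\tau}\tau.
\]
Split the range of $t$ into the intervals $[3T,6T]$, $T\in2^{\mathbb Z}$. On such an interval only $\tau\le T/r$ contributes. By Lemma \ref{kernel} and Proposition \ref{reg}, with $y=T^2/\tau^2$, the right side is bounded in modulus by a constant times
\[
\sum_T\sum_{\ell\in\D,\ \ell\le d}c_\ell(T)\int_1^\infty\omega(y)\min\Big(1,\frac\ell y\Big)^{r/2}\frac{dy}y.
\]
Since $\omega(y)\le\omega(\ell)\max\{y/\ell,(y/\ell)^\beta\}$, the integral is $\lesssim\omega(\ell)\le\ell\,\omega(d)/d$. By Lemma \ref{scale} and \eqref{B0},
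\[
\sum_T\sum_\ell\ell\,c_\ell(T)\lesssim\sum_T\big(\B(T)-\B(8T)\big)\le3\B(0)\lesssim d\,\mu(E_1).
\]
This proves \eqref{sets}.

Next we interpolate, keeping track of the constants. Let $\epsilon=1/(2p^*)$ and
\[
H(s,t)=\epsilon\min(s,t)^{-\epsilon}\max(s,t)^{\epsilon-1}.
\]
For $u\ge0$ we have $\omega(1+u)\le\omega(p^*)(1+u/p^*)^\beta\lesssim\omega(p^*)e^{\epsilon u}$. For $0<x\le y$ we have $x^{1-\epsilon}y^\epsilon\le x+\int_0^x\int_x^yH$. As $\Phi(A)$ is symmetric for the pairing, \eqref{sets} gives for any two sets
\[
|\ang{\Phi(A)\one_{E_1},\one_{E_2}}|\lesssim\omega(p^*)\Big(\min\{\mu(E_1),\mu(E_2)\}+\int_0^{\mu(E_1)}\!\!\int_0^{\mu(E_2)}H\Big).
\]
Integrate this over the level sets of $f,g\ge0$, and let $f^*,g^*$ be their decreasing rearrangements. We get
\[
|\ang{\Phi(A)f,g}|\lesssim\omega(p^*)\Big(\int_0^\infty f^*g^*+\iint H(s,t)f^*(s)g^*(t)\,ds\,dt\Big).
\]
The kernel $H$ is homogeneous of degree $-1$. By Minkowski's inequality, the double integral is at most $\|f\|_p\|g\|_{p'}$ times
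\[
\int_0^\infty H(s,1)s^{-1/p}ds=\frac\epsilon{1/p'-\epsilon}+\frac\epsilon{1/p-\epsilon}\le2.
\]
Splitting complex functions into four non-negative parts gives $\|\Phi(A)\|_{p\to p}\lesssim\omega(p^*)$ for finite chains.

For $\varepsilon>0$ this applies to $\Phi(\cdot+\varepsilon)$, whose value at $0$ has modulus at most $\omega(1)$. By Lemma \ref{red}, $\|\Phi(A+\varepsilon)\|_{p\to p}\lesssim\omega(p^*)$ for every $A\in\G$. Finally, $\Phi(A+\varepsilon)(I-\Pi)\to\Phi(A)$ strongly in $L^2$ as $\varepsilon\to0$.
\end{proof}

\subsection{Brownian motion with drift}

\begin{prop}\label{lower}
Let $N\ge1$ and $q=(6N)'$. Then $\M_N(\Phi)\le C\sup_{\lambda>0}\|\Phi(A_\lambda)\|_{q\to q}$, where $C$ is absolute.
\end{prop}

\begin{proof}
Assume that the supremum is at most $1$, and put $p=6N$ and $\rho=1-3/p$. We have $A_1=e^{-y}(1-\partial_y^2)e^y$. Define even functions $\gamma$ and $k$ by
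\[
\hat\gamma(\xi)=e^{-1-\xi^2},\qquad\hat k(\xi)=\Phi(1+\xi^2)\hat\gamma(\xi).
\]
Then $\Phi(A_1)(e^{-y}\gamma)=e^{-y}k$. As $2/q-1=1-2/p$, H\"older's inequality gives
\[
\int_0^\infty|k(y)|e^{\rho y}dy\le\|ke^{(1-2/p)y}\|_{L^q(dy)}\le\|\gamma e^{(1-2/p)y}\|_{L^q(dy)}\le C.
\]
Thus, for $1\le x\le1+\rho^2$,
\[
e^{-x}\Phi(x)=2\int_0^\infty k(y)\cos(y\sqrt{x-1})\,dy=\sum_{n\ge0}\Big(2\int_0^\infty\frac{k(y)y^{2n}}{(2n)!}dy\Big)(1-x)^n.
\]
The moduli of these coefficients, weighted by $\rho^{2n}$, have sum at most
\[
2\int_0^\infty|k(y)|\cosh(\rho y)\,dy\le2C.
\]
Multiplication by $e^x=e\cdot e^{-(1-x)}$ increases this weighted sum by a factor of at most $e^2$.

The same argument applies to $\Phi(\lambda\,\cdot)$. Hence $\Phi$ is analytic on each interval $(\lambda,\lambda(1+\rho^2))$, and so on $(0,\infty)$, and $\sum_n|b_n(\lambda)|\rho^{2n}\le2e^2C$ for all $\lambda>0$. It remains to note that $\rho^{2N}\ge1/4$.
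\end{proof}

Theorem \ref{upper} and Proposition \ref{lower} prove Theorem \ref{gen}(1). With $\omega(y)=y$ they prove Theorem \ref{main}, since $p^*\le2(p^*-1)$.

\subsection{Specific choices of the multiplier}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Here $\M_N\le N+1$. Bounded holomorphic functions satisfy the hypothesis by Cauchy's estimates. For Stein's class,
\[
b_n(\lambda)=-\int_0^\infty m(t)\,\partial_t\Big(\frac{(\lambda t)^n}{n!}e^{-\lambda t}\Big)dt,
\]
and the function in parentheses has total variation at most $1$.

(3) For $\Phi(x)=x^{is}$ we have $|b_0|=1$ and, for $n\ge1$,
\[
|b_n|=\frac{|\Gamma(n+is)|}{n!\,|\Gamma(is)|}=\frac{R_n^{-1/2}}{n\,|\Gamma(is)|},\qquad R_n=\prod_{j\ge n}\Big(1+\frac{s^2}{j^2}\Big).
\]
The factors with $j\le2n$ give $R_n\ge(1+s^2/(4n^2))^{n+1}\ge s^4/(32n^2)$, so $|b_n|\le6s^{-2}/|\Gamma(is)|$. On the other hand $R_n\le e^2$ for $n\ge s^2$, so $\M_N\gtrsim1/|\Gamma(is)|$ for $N=\lceil2s^2\rceil$. Hence
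\[
\sup_N\M_N/N\asymp s^{-2}/|\Gamma(is)|\asymp|s|^{-3/2}e^{\pi|s|/2}.
\]

(2) Assume that the supremum is $1$, and let $\delta=1/(2N)$. On the circle $z=\lambda(1-(1-\delta)e^{i\theta})$, $|\theta|\le\pi$, we have $|z|/\Re z\lesssim(\sqrt\delta+|\theta|)^{-1}$. By Parseval's identity,
\[
\sum_{n\le N}|b_n(\lambda)|^2\lesssim\int_{-\pi}^\pi(\sqrt\delta+|\theta|)^{-3}d\theta\lesssim N,
\]
and so $\M_N\lesssim N$. Finally, $(\Re z/|z|)^\sigma|z^{is}|\le C_\sigma|s|^{-\sigma}e^{\pi|s|/2}$ in the right half-plane. By (3), no exponent $\sigma>3/2$ is admissible.
\end{proof}

\section{General growth rates}

This section proves Theorem \ref{gen}(2). For an integer $N\ge1$ we use the growth function
\[
w_N(y)=\max\{y/N,(y/N)^\beta\}.
\]

\subsection{Boundedness in $L^p$}

Assume that $K_n(\Phi)\le\omega(n)$ for all $n$. Then $\M_n(\Phi)\le\omega(n)$ by \eqref{bern}. Given $p$, let $N=\lceil p^*\rceil$. Write $\Phi=\mathcal L\nu+\Psi$, with $\|\nu\|\le2\omega(N)$ and $\M_n(\Psi)\le2\omega(N)n/N$ for $n\le N$. For $n>N$ we have $\M_n(\Psi)\le\omega(n)+2\omega(N)$. Thus $\M_n(\Psi)\le3\omega(N)w_N(n)$ for all $n$. Theorem \ref{upper} and \eqref{bern} give $U_p(\Phi)\lesssim\omega(N)\lesssim\omega(p^*)$.

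\subsection{A family of test semigroups}

For $\kappa\in L^1(0,\infty)$ and bounded $F$, write $\kappa(F)=\int_0^\infty\kappa F\,dt$. For $y\ge1$, let $\mathcal P(y)$ be the set of continuous functions $\phi$ on $\R$ with $|\phi|\le1$ whose Fourier transform is supported in $[-\sqrt y,\sqrt y]$.

\begin{lemma}\label{glue}
Let $\omega$ be a growth function. Assume that $\|\int\kappa(t)e^{-tA}dt\|_{p\to p}\le\omega(p^*)$ for all $A\in\G$ and $1<p<\infty$. For $1\le i\le J$, let $[s_i,s_i']\subset(0,\infty)$ be non-degenerate intervals with disjoint interiors, and let $y_i\ge1$ and $\phi_i\in\mathcal P(y_i)$. Then
\[
\sum_i\Big|\kappa\Big((e^{-s_it}-e^{-s_i't})\,\phi_i(e^{-s_it})\Big)\Big|\lesssim\omega\Big(\sum_iy_i\Big).
\]
\end{lemma}

\begin{proof}
List the endpoints as $\sigma_1>\dots>\sigma_m$, where $m\le2J$, and put $\sigma_{m+1}=0$. Then $[s_i,s_i']=[\sigma_{j(i)+1},\sigma_{j(i)}]$ with distinct indices $j(i)$. On $\{0,1\}^m$ with the uniform probability, let $E_j$ average over the first $j$ coordinates, and put
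\[
A^0=\sum_{j=1}^m(\sigma_j-\sigma_{j+1})(I-E_j),\qquad e_j(x)=(-1)^{x_j}\one_{\{x_{j+1}=\dots=x_m=0\}}.
\]
Then $A^0\in\G$, $A^0e_j=\sigma_je_j$ and $\sum_{j<m}|e_{j+1}-e_j|\le3$. For the density $f_0=2^m\one_{\{0\}}$ we have $\ang{e^{-tA^0}f_0,e_j}=e^{-\sigma_jt}$.

Let $A^i=-s_i(\partial_u^2-u\partial_u)$ on $\R$ with the standard Gaussian measure, and let $f_i(u)=\exp(u\sqrt{y_i}-y_i/2)$. Then $e^{-tA^i}f_i$ is the density of the normal law with mean $\sqrt{y_i}\,e^{-s_it}$ and variance $1$. Let $g_i$ be the convolution of $\phi_i(\cdot/\sqrt{y_i})$ with a fixed Schwartz function whose Fourier transform equals $e^{\xi^2/2}$ near $[-1,1]$. Then
\[
\|g_i\|_\infty\lesssim1,\qquad\ang{e^{-tA^i}f_i,g_i}=\phi_i(e^{-s_it}).
\]

On the product probability space, take
\[
A=\sum_{i=0}^JA^i,\qquad f=\prod_{i=0}^Jf_i,\qquad g=\sum_{i=1}^J\epsilon_i(e_{j(i)+1}-e_{j(i)})g_i,
\]
where $|\epsilon_i|=1$. Then $A\in\G$, $\|g\|_\infty\lesssim1$, and
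\[
\ang{e^{-tA}f,g}=\sum_i\epsilon_i(e^{-s_it}-e^{-s_i't})\phi_i(e^{-s_it}).
\]
With $p=2\sum y_i$ and $q=p'$ we have $\|f\|_q=2^{m/p}\exp\big(\frac{q-1}2\sum y_i\big)\le2\sqrt e$. Apply the hypothesis on $L^q$ and choose the $\epsilon_i$ suitably.
\end{proof}

\subsection{Necessity}

Assume that $U_p(\Phi)\le\omega(p^*)$ for all $p$. Fix $N$, normalize so that $\omega(N)=1$, and write $w=w_N$. We must show that $K_N(\Phi)\lesssim1$. By Proposition \ref{lower}, $\Phi$ is smooth and $\M_n(\Phi)\lesssim\omega(n)$.

\smallskip\noindent\emph{Step 1: duality.}
For $1\le n\le N$, call
\[
F(t)=\sum_{j=0}^ng_j\frac{(\lambda t)^j}{j!}e^{-\lambda t},\qquad\lambda>0,\ |g_j|\le1,
\]
an \emph{atom of order $n$}. On the linear span $\mathcal X$ of the atoms, let $|F|_*$ be the infimum of $\sum|c_i|n_i/N$ over the finite expansions $F=\sum c_iF_i$ in atoms of orders $n_i$. Define a linear form on $\mathcal X$ by $\Lambda_\Phi(t^je^{-\lambda t})=(-1)^j\Phi^{(j)}(\lambda)$. The supremum of $|\Lambda_\Phi|$ over the atoms of order $n$ is $\M_n(\Phi)$. It suffices to prove
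\begin{equation}\label{dual}
|\Lambda_\Phi(F)|\lesssim\|F\|_\infty+|F|_*,\qquad F\in\mathcal X.
\end{equation}
Indeed, the Hahn--Banach and Riesz theorems then give a measure $\nu$ on $[0,\infty)$ with $\|\nu\|\lesssim1$ and $|\Lambda_\Phi(F)-\int Fd\nu|\lesssim|F|_*$. Since $\int Fd\nu=\Lambda_{\mathcal L\nu}(F)$, this says that $\M_n(\Phi-\mathcal L\nu)\lesssim n/N$ for $n\le N$.

For $0<\varepsilon\le1$ let $\kappa(t)=k_\varepsilon(t)e^{-\varepsilon t}$, with $k_\varepsilon$ from Lemma \ref{kernel}. This function is integrable, and
\[
\int_0^\infty\kappa(t)e^{-tA}dt=\Phi(A+\varepsilon)(1+\varepsilon(A+\varepsilon))^{-r}.
\]
As $A+\varepsilon\in\G$, Lemma \ref{glue} applies to $\kappa$. Moreover $\kappa(F)\to\Lambda_\Phi(F)$ as $\varepsilon\to0$, for $F\in\mathcal X$. So we prove \eqref{dual} for $\kappa$, uniformly in $\varepsilon$.

If all $y_i\le N$, the sum in Lemma \ref{glue} is at most
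\begin{equation}\label{group}
C_0\Big(1+\frac1N\sum_iy_i\Big),\qquad C_0=C_0(\beta).
\end{equation}
To see this, divide the indices into groups with $\sum y_i\le2N$ in every group and $\sum y_i\ge N$ in all but one.

\smallskip\noindent\emph{Step 2: the slowly varying part.}
For $k\in\mathbb Z$ let $\rho_k(t)=e^{-t/2^{k+1}}$ and $\pi_k=\rho_k-\rho_{k-1}\ge0$, so that $\sum\pi_k=1$ on $(0,\infty)$. Put $F^\flat=\sum_kF(2^k)\pi_k$.

If $I\subset\mathbb Z$ is a union of $J$ intervals, then telescoping and \eqref{group}, with $\phi_i=1$ and $y_i=1$, give $|\sum_{k\in I}\kappa(\pi_k)|\le C_0(1+J/N)$. Infinite intervals are allowed, by dominated convergence. For a bounded sequence $x_k\ge0$, the level set $\{k:x_k>u\}$ consists of $J(u)$ intervals, where $\int_0^\infty J(u)du\le\sup x_k+\sum|x_{k+1}-x_k|$. Integrating over the level sets of the four non-negative parts of $F(2^k)$, we obtain
\begin{equation}\label{slow}
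|\kappa(F^\flat)|\lesssim\|F\|_\infty+\frac1N\sum_k|F(2^{k+1})-F(2^k)|.
\end{equation}

\smallskip\noindent\emph{Step 3: the remainder.}
Let
\[
\epsilon_k=\sup\Big\{\big(|\kappa(\pi_k\,\phi\circ\rho_k)|-C_0y/N\big)_+:\ 1\le y\le N,\ \phi\in\mathcal P(y)\Big\}.
\]
By \eqref{group}, $\sum_k\epsilon_k\le C_0$. Using also Lemma \ref{glue} with $J=1$ when $y>N$, we get
\begin{equation}\label{one}
|\kappa(\pi_k\,\phi\circ\rho_k)|\lesssim\epsilon_k+w(y),\qquad y\ge1,\ \phi\in\mathcal P(y).
\end{equation}
For $j\ge0$ let $S_j$ be the Fourier multiplier $\chi(2^{-j}\xi)$ on $\R$, and let $S_{-1}=0$. For $H\in C_c^\infty(\R)$ put
\[
[H]=\sum_{j\ge0}w(4^j)\|S_jH-S_{j-1}H\|_\infty.
\]
Let $j_k$ be the largest $j\ge0$ with $w(4^j)\le\epsilon_k$, or $-1$ if there is none. Applying \eqref{one} to each term of $H=S_{j_k}H+\sum_{j>j_k}(S_j-S_{j-1})H$ gives
\begin{equation}\label{fast}
|\kappa(\pi_k\,H\circ\rho_k)|\lesssim\epsilon_k\|H\|_\infty+[H].
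\end{equation}

Choose $0\le\zeta\in C_c^\infty(1/2,2)$ with $\sum_k\zeta(t/2^k)=1$ for $t>0$. Define $H_k\in C_c^\infty(0,1)$ by
\[
\pi_k(t)H_k(\rho_k(t))=\zeta(t/2^k)(F-F^\flat)(t).
\]
Then $\|H_k\|_\infty\lesssim\|F\|_\infty$ and $F=F^\flat+\sum_k\pi_k\,H_k\circ\rho_k$. By \eqref{slow} and \eqref{fast},
\[
|\kappa(F)|\lesssim\|F\|_\infty+\mathcal S(F),\qquad\mathcal S(F)=\frac1N\sum_k|F(2^{k+1})-F(2^k)|+\sum_k[H_k].
\]
The functions $H_k$ depend linearly on $F$, so $\mathcal S$ is a seminorm. It remains to show that $\mathcal S(F)\lesssim n/N$ for an atom of order $n$.

\smallskip\noindent\emph{Step 4: atoms.}
Let $F$ be an atom of order $n$ with parameter $\lambda$. Put
\[
m_k=\lambda2^k,\qquad y_k=\max(1,m_k),\qquad\alpha_k=\min\{m_k,\,1,\,2^ne^{-m_k/5}\}.
\]
Separating the ranges $m_k\le1$, $1<m_k\le10n$ and $m_k>10n$, we find
\begin{equation}\label{alpha}
\frac1N\sum_k\alpha_k\le\sum_k\alpha_kw(y_k)\lesssim\frac nN.
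\end{equation}
For complex $z$ we have
\[
|F(z)|\le e^{\lambda(|z|-\Re z)},\qquad|F(z)|\le2^ne^{\lambda(|z|/2-\Re z)},
\]
and $|F(z)-g_0|\lesssim\lambda|z|$ when $\lambda|z|\le3$. Let $t\in[2^{k-1},2^{k+1}]$. The three bounds show that
\[
|F(z)-F(2^k)|\lesssim\alpha_k\qquad\text{for }|z-t|\le t/(10\sqrt{y_k}).
\]
In particular $|F(2^{k+1})-F(2^k)|\lesssim\alpha_k$. For $|z-t|\le t/10$ we have $|\pi_j(z)|\lesssim2^{-|j-k|}$ and $\sum_j\pi_j(z)=1$, so
\[
|F^\flat(z)-F(2^k)|\lesssim\alpha_k':=\sum_j2^{-|j-k|}\alpha_j.
\]

If $\|H\|_\infty\le\alpha$ and $\|H^{(r)}\|_\infty\le\alpha y^{r/2}$ with $y\ge1$, then $\|S_jH-S_{j-1}H\|_\infty\lesssim\alpha\min(1,y/4^j)^{r/2}$, and hence $[H]\lesssim\alpha w(y)$. Split $H_k$ according to
\[
F-F^\flat=(F-F(2^k))-(F^\flat-F(2^k)).
\]
Both $\rho_k$ and $\zeta(t/2^k)/\pi_k$ are fixed smooth functions of $t/2^k$, and the first is a diffeomorphism. Cauchy's estimates on the two families of discs above therefore give
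\[
[H_k]\lesssim\alpha_kw(y_k)+\alpha_k'/N.
\]
Since $\sum\alpha_k'\le3\sum\alpha_k$, \eqref{alpha} yields $\mathcal S(F)\lesssim n/N$. This proves \eqref{dual} and completes the proof of Theorem \ref{gen}. \qed

\end{document}
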